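\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\im}{\operatorname{Im}}

\title{Spatially covariant theories of gravity:\\ an exact Einstein frame for the primordial spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In spatially covariant gravity with higher spatial derivatives, no disformal transformation brings the tensor action to the form of general relativity. A frame in which the tensor \emph{spectrum} takes that form was known when the spectrum is a power law.
We show that such a frame exists, exactly and at all wavenumbers, for inflationary backgrounds whose slow-roll parameters are neither small nor constant, with higher-derivative terms of any size.
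The background metric of the frame is unique and is given by a variational formula in terms of the spectrum.
This follows from a one-to-one correspondence, which we prove, between an explicit class of expansion histories and an explicit class of spectra.
We also give a necessary and sufficient condition for the scalar and tensor spectra to be reproduced together by k-inflation in Einstein gravity.
\end{abstract}

\section{Introduction}

In general relativity (GR) the spectrum of primordial gravitational waves depends on the expansion history alone. This is no longer so in modified gravity. A wide class of examples is provided by spatially covariant theories \cite{Gao}, which contain the Horndeski and GLPV \cite{GLPV} theories. There the tensor modes may have a running Planck mass, a running speed and a nonlinear dispersion relation. One may ask how much of this can be absorbed into the metric by a disformal transformation \cite{Bekenstein}.

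If the tensor action has two derivatives, all of it can: the action itself is mapped to that of GR \cite{Creminelli,Tsujikawa}. Fujita, Gao and Yokoyama \cite{FGY} studied a larger class, the XG3 theory, whose dispersion relation has a $k^4$ term that survives every disformal transformation. They found frames in which the spectrum nevertheless has the GR form. Their argument matches the amplitude and the tilt of two power laws. It assumes small and constant slow-roll parameters, and for the XG3 theory it also needs one combination $\epsilon_\xi$ of them to vanish. Later work used field redefinitions containing derivatives \cite{Bordin,Cabass}. These act order by order in the derivative expansion, and they leave operators that correct the tensor spectrum.

Beyond power laws one has to decide whether a given function of $k$ is the GR spectrum of any background. Perturbative inversion formulae are available \cite{Joy,Giare}. The relation to inverse scattering was pointed out by Habib, Heitmann and Jungman \cite{Habib} and developed in \cite{Mastache1,Mastache2}. These works reconstruct a background from a spectrum that is assumed to come from one. In \cite{Habib,Mastache2} the effective potential is moreover a fixed centrifugal barrier plus a faster decaying remainder. They do not determine which spectra are attained.

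In this paper we solve that problem for spectra whose tilt and runnings are bounded and whose average tilt is below $3$. Each of them is the GR spectrum of exactly one background in a corresponding class. We also show that the spectra of spatially covariant theories are of this type whenever the flow parameters are bounded and the modes leave the horizon and freeze. The two results give an exact Einstein frame without the assumptions of \cite{FGY}. Its scale factor $\hat a$, as a function of minus the conformal time $r$, is determined by
\begin{equation}
\int_0^r\frac{\dd r'}{\hat a^2(r')}=\frac{\pi^3\Mp^2}{4}\,
\max_f\ \frac{f(0)^2}{\int_0^\infty f(k)^2\,k^2\,\dd k/\PP_\gamma(k)},
\label{main}
\end{equation}
where $f$ runs over the real even functions whose Fourier transform is supported in $[-r,r]$.

Our method belongs to the spectral theory of Krein and de Branges \cite{deBranges}. Kotani \cite{Kotani} established the correspondence between spectral measures of polynomial growth and singular strings. A string, however, is only a nondecreasing mass function, and it need not define a smooth metric or a Bunch--Davies vacuum. The idea of reading the coefficients from a reproducing kernel at $k=0$ is taken from \cite{BR,MP,MPZ}. It is developed there for Paley--Wiener sampling measures, which cannot grow like the weight $k^2$ in (\ref{main}), and for homogeneous and quasi-homogeneous measures. What we add is the bijection between two classes of smooth functions, with bounds that are uniform over all scales. We prove it directly, without using those theorems.

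The plan is the following. Sec.~\ref{sec:form} fixes the setting, and Sec.~\ref{sec:spec} estimates the spectra on a general background. In Sec.~\ref{sec:EF} we construct the Einstein frame. Sec.~\ref{sec:zeta} adds the curvature perturbation and Sec.~\ref{sec:concl} concludes. Some estimates on band-limited functions are proved in the appendix.

\section{The formalism}\label{sec:form}

\subsection{Linear perturbations}

The XG3 Lagrangian is at most cubic in the extrinsic curvature, the spatial Ricci tensor and the acceleration, with coefficients depending on $t$ and the lapse $N$. We need only its quadratic action \cite{FGY} on a flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) background. For $q$ either a tensor polarization or the curvature perturbation $\zeta$, it reads
\begin{equation}
S_2=\int\dd t\frac{\dd^3k}{(2\pi)^3}\,\bar Na^3\left(\frac{\mathcal G}{\bar N^2}|\partial_tq|^2-\mathcal W\frac{k^2}{a^2}|q|^2\right).
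\label{S2}
\end{equation}
For the tensor modes $\mathcal G_\gamma$ depends only on time, and
\begin{equation}
\frac{\mathcal W_\gamma}{\mathcal G_\gamma}=c_\gamma^2(t)\left(1+\frac{k^2}{a^2M^2(t)}\right).
\label{disp}
\end{equation}
We take $\mathcal G_\gamma$, $c_\gamma^2$ and $M^2$ to be positive. In GR, $\mathcal G_\gamma=\mathcal W_\gamma=\Mp^2/8$.

Let $s\in\mathbb R$ be a time variable that increases toward the past. The Lagrangian takes the form $(|q_s|^2-\Theta^2|q|^2)/2b$, with $q_s\equiv\partial_sq$, and the mode equation is
\begin{equation}
\partial_s\!\left(\frac{q_s}{b}\right)+\frac{\Theta^2}{b}\,q=0 .
\label{eom}
\end{equation}
For the choice $s=-\ln a$ we have
\begin{equation}
b=\frac{1}{2a^3H\mathcal G},\qquad \Theta^2=\frac{\mathcal W}{\mathcal G}\frac{k^2}{a^2H^2}.
\label{bTheta}
\end{equation}
As in \cite{FGY}, inflation is idealized as covering $0<a<\infty$.

The vacuum mode is the solution with $q\simeq\sqrt{b/2\Theta}\,\exp(i\int^s\Theta)$ as $s\to+\infty$. It satisfies $\im(q^*q_s)=b/2$. Its late-time value $Q(k)=\lim_{s\to-\infty}q$ gives $\PP_\gamma=k^3|Q|^2/\pi^2$ or $\PP_\zeta=k^3|Q|^2/2\pi^2$. We shall mostly work with
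\begin{equation}
w(k)\equiv\frac{1}{\pi k|Q(k)|^2},\qquad\text{so that}\qquad
w_\gamma=\frac{k^2}{\pi^3\PP_\gamma},\quad w_\zeta=\frac{k^2}{2\pi^3\PP_\zeta}.
\label{wdef}
\end{equation}

\subsection{Conditions on the background}

Below, $C$, $c$ and $\delta$ are positive constants whose values may change, and $F\asymp G$ means $c\le F/G\le C$. Put $\lambda=\ln k$. We assume that $b$ and $\Theta$ are smooth and positive and that:
\begin{itemize}
\item[(A1)] every partial derivative of order $\ge1$ of $\ln b$ and $\ln\Theta$ in $(s,\lambda)$ is bounded;
\item[(A2)] $\Theta(s,\lambda)\le Ce^{-\delta(s'-s)-\delta(\lambda'-\lambda)}\,\Theta(s',\lambda')$ for $s\le s'$ and $\lambda\le\lambda'$;
\item[(A3)] $b(s,\lambda')\le Ce^{-\delta(s'-s)}\,b(s',\lambda)$ for $s\le s'$ and $\lambda\le\lambda'$.
\end{itemize}
The bounds in (A1) may be large and may depend on the order. Condition (A2) says that the modes leave the horizon, the longer ones first. Condition (A3) says that they then freeze.

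For (\ref{disp}), define $\epsilon_H=-\dd\ln H/\dd\ln a$, and let $\epsilon_c$, $\epsilon_M$, $\epsilon_g$ be the derivatives of $\ln c_\gamma$, $\ln M$, $\ln\mathcal G_\gamma$ with respect to $\ln a$. Since $\Theta^2$ is a sum of two positive terms, (A1)--(A3) hold if these four functions and each of their derivatives in $\ln a$ are bounded, and
\begin{equation}
1-\epsilon_H-\epsilon_c\ge\delta,\qquad 2-\epsilon_H-\epsilon_c+\epsilon_M\ge\delta,\qquad 3-\epsilon_H+\epsilon_g\ge\delta .
\label{eps}
\end{equation}
Because of the constant $C$, (\ref{eps}) is needed only on average: it suffices that the integral of each left-hand side over any $\mathcal N$ e-folds exceeds $\delta\mathcal N-C$. Large transient features are therefore allowed. Positive terms $k^6,k^8,\dots$, finite in number, are covered in the same way, with one more inequality for each.

We call a smooth positive function $f$ on $(0,\infty)$ \emph{admissible} if
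\begin{equation}
|(x\partial_x)^n\ln f|\le C_n\quad(n\ge1),\qquad\quad xf(x)\le C\Big(\frac xy\Big)^{\delta}yf(y)\quad(x\le y).
\label{adm}
\end{equation}
A spectrum is called admissible if $w$ is. For tensors this means that $n_\gamma(k)=\dd\ln\PP_\gamma/\dd\ln k$ and each of its runnings are bounded, and that $n_\gamma\le3-\delta$ on average.

\subsection{Disformal transformation}

In the unitary gauge, $\hat g_{\mu\nu}=\Omega^2(\phi)g_{\mu\nu}+\Gamma(\phi,X)\partial_\mu\phi\partial_\nu\phi$ with $X=-(\partial\phi)^2/2$ acts as
\begin{equation}
\hat N=\Phi N,\qquad \hat a=\Omega a,\qquad \Phi^2=\Omega^2-\Gamma(\partial_t\phi)^2/N^2 .
\label{dt}
\end{equation}
The XG3 theory is closed under it. The tensor modes, $\zeta$ and their quadratic actions are invariant \cite{FGY}, and hence so are the spectra.

Let $r$ be minus the conformal time of the new metric. In GR the tensor modes on this background would obey (\ref{eom}) with
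\begin{equation}
s=\ln r,\qquad b=r\,h(r),\qquad \Theta=kr,\qquad\text{where}\quad h=\frac{4}{\Mp^2\hat a^2}.
\label{std}
\end{equation}
This system satisfies (A1)--(A3) exactly when $r$ covers $(0,\infty)$ and $h$ is admissible. We then call the background admissible, and write $w[h]$ for the resulting function (\ref{wdef}).

An \emph{Einstein frame} is a disformal frame with an admissible background such that
\begin{equation}
\PP_\gamma(k)=\PP_\gamma^{\rm GR}[\hat a](k)\quad\text{for all }k>0,\qquad\text{that is,}\quad w_\gamma=w[h].
\label{EFdef}
\end{equation}
For a power-law $\hat a$, the right-hand side is the GR expression that was matched in \cite{FGY}.

\section{Primordial spectra}\label{sec:spec}

Eq.~(\ref{eom}) has in general no solution in closed form. In this section we show the following.

\medskip\noindent
\textbf{(I)} \emph{Under (A1)--(A3), the vacuum mode and its limit $Q(k)$ exist and the spectrum is admissible. Moreover $|Q(k)|^2\asymp b(s_k,\lambda)$, where $s_k$ is any time at which $\Theta=1$.}
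\medskip

Fix $\lambda_0$ and let $|\lambda-\lambda_0|\le1$. Choose $s_0$ with $\Theta(s_0,\lambda_0)=\Theta_0$, a large constant. No constant in this section depends on $\lambda_0$.

\subsection{Inside the horizon}

For $s\ge s_0$ we have $\Theta\ge c\,\Theta_0e^{\delta(s-s_0)}$, and we use the WKB method with an exact remainder \cite{Olver}. The variable $u=q/\sqrt b$ obeys $u_{ss}+(\Theta^2-V)u=0$, where $V=p^2/4-p_s/2$ and $p=\partial_s\ln b$. Define
\begin{equation}
\omega_0=\Theta,\qquad \omega_{n+1}^2=\Theta^2-V+\tfrac14(\partial_s\ln\omega_n)^2-\tfrac12\partial_s^2\ln\omega_n,\qquad \rho_n=\omega_{n+1}^2-\omega_n^2 .
\end{equation}
Given $n$, take $\Theta_0$ large enough. By induction and (A1), $\omega_n^2=\Theta^2+O(1)$ and $\rho_n=O(\Theta^{-2n})$, and all partial derivatives of these remainders obey the same bounds. The inductive step is that $\ln\omega_{n+1}-\ln\omega_n=O(\Theta^{-2n-2})$.

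The vacuum mode is $u=(2\omega_n)^{-1/2}\exp(i\int_{s_0}^s\omega_n)\,Y$, where
\begin{equation}
Y(s)=1+\int_s^\infty\frac{1-e^{2i\varphi}}{2i\,\omega_n(s')}\,\rho_n(s')\,Y(s')\,\dd s',\qquad \varphi=\int_s^{s'}\omega_n .
\label{volt}
\end{equation}
Since $\omega_n-\Theta$ is integrable, changing $n$ or $s_0$ changes only the phase of $u$. By (A2), each $\lambda$-derivative of $\varphi$ is $O(\Theta(s'))$. The $j$-th $\lambda$-derivative of the kernel is therefore $O(\Theta(s')^{j-2n-1})$, which is integrable for $j\le2n$. The iteration series of (\ref{volt}) converges and can be differentiated $2n$ times in $\lambda$, and the same holds for $Y_s(s_0)$. At $s=s_0$ we thus have
\begin{equation}
|q|^2\asymp b,\qquad q_s=i\Theta q\,\big(1+O(\Theta_0^{-1})\big),\qquad
|\partial_\lambda^jq|+|\partial_\lambda^jq_s|\le C\sqrt b\quad(j\le2n).
\label{data}
\end{equation}
The constant in $O(\Theta_0^{-1})$ does not depend on $\Theta_0$. We fix $\Theta_0$ so that this error is below $1/2$.

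\subsection{Outside the horizon}\label{sec:out}

For $s\le s_0$ we have $|\Theta|\le Ce^{-\delta(s_0-s)}$. Integrating (\ref{eom}) once gives
\begin{equation}
q_s(s)=\frac{b(s)}{b(s_0)}\,q_s(s_0)+\int_s^{s_0}\frac{b(s)}{b(s')}\,\Theta^2q\,\dd s' .
\label{once}
\end{equation}
By (A3), $|q_s(s)|\le Ce^{-\delta(s_0-s)}\big(|q_s(s_0)|+\sup_{[s,s_0]}|q|\big)$. Gronwall's inequality then shows that $q$ is bounded and has a limit $Q$, with
\begin{equation}
|q(s)-Q|+|q_s(s)|\le Ce^{-\delta(s_0-s)}\big(|q(s_0)|+|q_s(s_0)|\big).
\label{freeze}
\end{equation}
A $\lambda$-derivative multiplies the coefficients in (\ref{once}) by bounded functions. The same estimate therefore applies successively to the $\lambda$-derivatives of $q$, and (\ref{data}) gives
\begin{equation}
|\partial_\lambda^jQ|\le C\sqrt{b(s_0)}\qquad(j\le2n).
\label{upper}
\end{equation}

For a lower bound we use the decaying solution $D$ and its momentum $\Pi=D_s/b$. They are defined by
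\begin{equation}
D=\int_{-\infty}^sb\,\Pi\,\dd s',\qquad \Pi=1-\int_{-\infty}^s\frac{\Theta^2D}{b}\,\dd s' .
\label{decay}
\end{equation}
Since $\int_{-\infty}^sb\le Cb(s)$, the iteration converges. For $s\le s_0$ it gives $D=O(b)$ and $\Pi=1+O(|\Theta|^2)$. In particular $|\Pi|\ge1/2$ at $s_0-T$ for a fixed $T$. On $[s_0-T,s_0]$ the pair $(\Pi,D/b)$ solves a linear system with bounded coefficients, so $|\Pi|^2+|\Theta D/b|^2\ge c$ at $s_0$.

The Wronskian of $q$ and $D$ is constant, and by (\ref{freeze}) it equals $Q$. Evaluating it at $s_0$,
\begin{equation}
Q=q\,\Pi-\frac{Dq_s}{b}=q\left[\Pi-\frac{i\Theta D}{b}\big(1+O(\Theta_0^{-1})\big)\right].
\label{wronsk}
\end{equation}
As $D$ and $\Pi$ are real, we have (with equality)
\begin{equation}
|\Pi-i\Theta D/b|^2\ge|\Pi|^2+|\Theta D/b|^2 .
\label{HB}
\end{equation}
Hence $|Q|^2\ge c\,b(s_0)$.

\subsection{Shape of the spectrum}

The lower bound and (\ref{upper}) give $|Q|^2\asymp b(s_0)$. Since $n$ is arbitrary, they also bound every derivative of $\ln|Q|^2$. By (A2), $|s_0-s_k|$ is bounded, so $|Q|^2\asymp b(s_k,\lambda)$.

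It remains to check the second condition in (\ref{adm}). Let $k'\ge k$. If $s_{k'}\ge s_k$, then (A2) bounds $\lambda'-\lambda$, and there is nothing to prove. Otherwise (A2) and (A1) give
\[
\delta(\lambda'-\lambda)-C\le\ln\Theta(s_k,\lambda')\le C(s_k-s_{k'}).
\]
Then (A3) yields $|Q(k')|^2\le C(k/k')^{c}|Q(k)|^2$. This proves (I).

As an example, let the four parameters in (\ref{eps}) be constant, and define as in \cite{FGY}
\[
\nu=\frac{3-\epsilon_H+\epsilon_g}{2(1-\epsilon_H-\epsilon_c)},\qquad
\epsilon_\xi=\frac{\epsilon_H+\epsilon_c+\epsilon_M}{1-\epsilon_H-\epsilon_c}.
\]
With $x=a^{-(1-\epsilon_H-\epsilon_c)}$ we have $b\propto x^{2\nu}$ and $\Theta\asymp\max(kx,k^2x^{2+\epsilon_\xi})$. In units of a pivot scale, (I) gives
\begin{equation}
\PP_\gamma(k)\asymp k^3\min\big(k^{-2\nu},\,k^{-4\nu/(2+\epsilon_\xi)}\big).
\label{broken}
\end{equation}
For $\epsilon_\xi\neq0$ this is not a power law. So even with constant parameters, no frame with constant $\hat\epsilon_H$ can satisfy (\ref{EFdef}), and a different construction is needed.

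\section{Einstein frame for the gravitational waves}\label{sec:EF}

Let $\mathcal E_r$ be the set of even entire functions of exponential type at most $r$ that are real and polynomially bounded on the real axis. By the Paley--Wiener--Schwartz theorem, these are the real even functions whose Fourier transform is a distribution supported in $[-r,r]$. In this section we show the following.

\medskip\noindent
\textbf{(II)} \emph{The map $h\mapsto w[h]$ is a bijection of the set of admissible functions onto itself. Its inverse is}
\begin{equation}
h(r)=\frac{\dd m}{\dd r},\qquad \frac1{m(r)}=\min\left\{\int_0^\infty f^2\,w\,\dd k\ :\ f\in\mathcal E_r,\ f(0)=1\right\},
\label{inverse}
\end{equation}
\emph{and $h(r)\asymp1/w(1/r)$.}
\medskip

By (I), $w[h]$ is admissible. We prove injectivity and surjectivity in turn, and then write down the transformation. From now on a prime on a function denotes $\partial_r$.

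\subsection{General argument}

Let $\mathcal S_r\subset\mathcal E_r$ consist of the functions whose Fourier transform is smooth and compactly supported in $(-r,r)$. For admissible $w$, let $\mathcal H_r(w)$ consist of the $f\in\mathcal E_r$ with $\|f\|^2=\int_0^\infty f^2w\,\dd k<\infty$. We use three facts, proved in Appendix~\ref{app}.
\begin{itemize}
\item[(F1)] $\mathcal H_r(w)$ is a Hilbert space, $\mathcal S_r$ is dense in it, and $f\mapsto f(0)$ is continuous. Hence there is exactly one $R_r\in\mathcal H_r(w)$ with
\begin{equation}
\int_0^\infty R_r\,f\,w\,\dd k=f(0)\qquad\text{for all }f\in\mathcal S_r,
\label{repro}
\end{equation}
and (\ref{repro}) extends to $f\in\mathcal H_r(w)$. By the Cauchy--Schwarz inequality, the minimum in (\ref{inverse}) is attained at $R_r/R_r(0)$, and $m(r)=R_r(0)=\|R_r\|^2$.
\item[(F2)] $R_r(k)$ is smooth in $(r,k)$. The function $\partial_rR_r$ lies in $\mathcal E_r$, with a polynomial bound that is locally uniform in $r$, and $\partial_rR_r/(1+k)\in L^2(w)$.
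\item[(F3)] $m\asymp r/w(1/r)$ and $|(r\partial_r)^nm|\le C_nm$. For complex $k$ with $|kr|\le1$, we have $R_r(k)=m\,(1+O(|kr|^2))$.
\end{itemize}

\subsubsection{Uniqueness}\label{sec:uniq}

Let $h$ be admissible and $w=w[h]$. For the system (\ref{std}), the decaying solution (\ref{decay}) is even and entire in $k$, and
\begin{equation}
D'=h\,\Pi,\qquad \Pi'=-k^2D/h,\qquad D(r,0)=\int_0^rh .
\label{sys}
\end{equation}
We show that $D(r,\cdot)=R_r$. Setting $k=0$ then gives (\ref{inverse}), and so $w$ determines $h$.

First, we continue the vacuum mode to $\im k\ge0$, $k\ne0$. Write $q=\sqrt{h/2k}\;e^{ikr}Y$, where
\[
Y(r)=1+\int_r^\infty\frac{e^{2ik(x-r)}-1}{2ik}\,U(x)Y(x)\,\dd x,\qquad U=h^{1/2}(h^{-1/2})''=O(r^{-2}).
\]
By iteration, $q$ is analytic for $\im k>0$ and continuous up to the real axis. For $|k|r\ge1$,
\begin{equation}
(q,\ q'/ik)=\sqrt{h/2k}\;e^{ikr}\big[(1,1)+O(1/|kr|)\big].
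\label{jost}
\end{equation}
The estimates of Sec.~\ref{sec:out} apply with $e^{s_0}=\Theta_0/|k|$, provided that (\ref{HB}) holds for complex $k$. The difference of its two sides is $2\im(\Pi^*kD)/h$. This is nonnegative, because $\im(\Pi^*kD)$ vanishes at $r=0$ and
\[
\partial_r\im(\Pi^*kD)=E\,\im k,\qquad E\equiv h|\Pi|^2+|kD|^2/h .
\]
Thus $|Q|^2\asymp h(1/|k|)/|k|$ in the whole half-plane, and $Q$ is analytic by (\ref{wronsk}). The ratio $\psi=q/Q$ is therefore analytic too. At fixed $r$, (\ref{freeze}) and (\ref{jost}) give, for some $d$ and uniformly in the direction of $k$,
\begin{equation}
\psi\to1\quad(k\to0),\qquad |\psi|\le C|k|^de^{-r\im k}\quad(k\to\infty).
\label{psi}
\end{equation}

Second, let $k>0$. Then $\psi(r,-k)=\psi(r,k)^*$. The function $\im\psi$ solves the mode equation and vanishes at $r=0$, so by (\ref{wronsk}) it is a multiple of $D$. The normalization $\im(q^*q')=h/2$ fixes the factor:
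\begin{equation}
\im\psi=\frac{D}{2|Q|^2}=\frac{\pi}{2}\,k\,w\,D .
\label{impsi}
\end{equation}
It follows that $D^2w\le4|q|^2/\pi k=O(k^{-2})$ at large $k$, while $w$ is integrable at $k=0$. Also (\ref{sys}) gives $E'\le(2|\im k|+C/r)E$. Integrating from $1/|k|$ to $r$ shows that $|D|\le C(1+|k|)^de^{r|\im k|}$ for some $d$. Hence $D(r,\cdot)\in\mathcal H_r(w)$.

Finally, take $f\in\mathcal S_r$, so that $f\,e^{-r|\im k|}$ decays faster than any power. Integrate $\psi f/k$ along the real axis, passing above the origin, and close the contour in the upper half-plane. By (\ref{psi}) the large arc gives zero and the small arc gives $-i\pi f(0)$. Therefore
\[
i\pi f(0)=2i\int_0^\infty\im\psi\;f\,\frac{\dd k}{k}=i\pi\int_0^\infty D\,f\,w\,\dd k .
\]
This is (\ref{repro}), and so $D=R_r$.

\subsubsection{Existence}

Now let $w$ be any admissible function. Then $k^2w$ is admissible as well. We denote its kernel by $\tilde R_r$ and put $\tilde m=\tilde R_r(0)$. By (F3), $\tilde m\asymp r^2m$. Define
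\begin{equation}
D=R_r,\qquad \Pi=\frac{R_r-k^2\tilde R_r}{m},\qquad h=m',\qquad \ell=\frac{\tilde m'}{m^2}.
\label{defs}
\end{equation}
Both $h$ and $\ell$ are smooth, and they are nonnegative because $\mathcal E_r$ grows with $r$. We proceed in four steps.

\medskip\noindent
(i) \emph{The differential equation.} Let $\mathcal Z_r(w)$ be the set of $F\in\mathcal E_r$ such that $F/(1+k)\in L^2(w)$ and $\int_0^\infty Ffw\,\dd k=0$ for all $f\in\mathcal S_r$. An element of $\mathcal Z_r(w)$ is determined by its value at $0$. Indeed, if $F(0)=0$, then $F/k^2$ lies in $\mathcal H_r(k^2w)$ and is orthogonal there to the dense set $\mathcal S_r$.

By (\ref{repro}) for the two weights, $\Pi\in\mathcal Z_r(w)$, and $\Pi=1$ at $k=0$. Differentiating (\ref{repro}) and using (F2), we find $\partial_rR_r\in\mathcal Z_r(w)$. Hence $\partial_rR_r=m'\Pi$.

In the same way $\partial_r\tilde R_r\in\mathcal Z_r(k^2w)$. Applying (\ref{repro}) to $k^2f$ shows that $R_r\in\mathcal Z_r(k^2w)$. Hence $\partial_r\tilde R_r=\tilde m'R_r/m$. Differentiating $m\Pi=R_r-k^2\tilde R_r$, we arrive at
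\begin{equation}
D'=h\,\Pi,\qquad \Pi'=-k^2\ell\,D .
\label{sys2}
\end{equation}
By (F3) and (\ref{adm}), $m\to0$, $D/m\to1$ and $\Pi\to1$ as $r\to0$, for every complex $k$.

\medskip\noindent
(ii) \emph{The propagation speed.} We show that $h\ell=1$. Note first that $\Pi(r,\cdot)$ has exponential type exactly $r$. Otherwise $f=\Pi\chi^2$ would lie in $\mathcal S_r$ for a nonzero $\chi\in\mathcal S_\varepsilon$ with small $\varepsilon$. This would give $\int\Pi^2\chi^2w=0$, which is impossible.

On an interval $[r_1,r_2]$ put $h_\varepsilon=h+\varepsilon$, $\ell_\varepsilon=\ell+\varepsilon$ and $E_\varepsilon=h_\varepsilon|\Pi|^2+\ell_\varepsilon|kD|^2$. From (\ref{sys2}),
\[
E_\varepsilon'\le\big(2|k|\sqrt{h_\varepsilon\ell_\varepsilon}+C\big)E_\varepsilon,
\]
with $C$ independent of $k$. Comparing exponential types at $r_1$ and $r_2$ and letting $\varepsilon\to0$, we get $r_2-r_1\le\int_{r_1}^{r_2}\sqrt{h\ell}$. The interval is arbitrary, so $h\ell\ge1$. In particular $h$ and $\ell$ are positive.

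For the opposite inequality take $k=i\kappa$ with $\kappa>0$. The initial values and (\ref{sys2}) imply $D>0$ and $\Pi\ge1$. On $[r_1,r_2]$, the function $Z=\Pi+\kappa\sqrt{\ell/h}\,D$ obeys $Z'\ge(\kappa\sqrt{h\ell}-C)Z$, with $Z(r_1)\ge1$. At $r_2$ both $D$ and $\Pi$ have type at most $r_2$, so letting $\kappa\to\infty$ gives $\int_{r_1}^{r_2}\sqrt{h\ell}\le r_2$. We now let $r_1\to0$ and use $h\ell\ge1$ to conclude that $h\ell=1$.

\medskip\noindent
(iii) \emph{Admissibility.} By (F3), $h\le Cm/r$ and $1/h=\ell\le C\tilde m/(rm^2)\le Cr/m$. Therefore
\[
rh\asymp m\asymp r/w(1/r).
\]
The second condition in (\ref{adm}) passes from $w$ to $h$. The first follows from $|(r\partial_r)^n(rh)|\le C_{n+1}m\le C\,rh$. So $h$ is admissible, and by (i) and (ii) the pair (\ref{defs}) is its decaying solution (\ref{sys}).

\medskip\noindent
(iv) \emph{The spectrum.} It remains to show that $w[h]=w$. By (F1), $\int R_{r_1}R_{r_2}w\,\dd k=m(\min(r_1,r_2))$. Since $R_r=\int_0^r\Pi h$, this says that
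\begin{equation}
\int_0^\infty\left|\int_0^\infty\chi(r)\,\Pi(r,k)\,h\,\dd r\right|^2w\,\dd k\le\int_0^\infty|\chi|^2h\,\dd r
\label{bessel}
\end{equation}
holds with equality for step functions $\chi$. By Fatou's lemma, the inequality extends to piecewise continuous $\chi$ of compact support. Next, (\ref{jost}) and (\ref{impsi}), applied to $h$, give
\[
\sqrt h\,\Pi=\sqrt{\frac{2}{\pi w[h]}}\,\cos\big(kr-\arg Q\big)+O(1/r),
\]
uniformly for $k$ near any $k_0>0$. Choose $\chi=h^{-1/2}e^{-ik_0r}$ on $[L,2L]$ and zero elsewhere. The right-hand side of (\ref{bessel}) is $L$. For $k$ near $k_0$, the inner integral has modulus
\[
\frac{1}{\sqrt{2\pi w[h]}}\left|\frac{2\sin\big((k-k_0)L/2\big)}{k-k_0}\right|+O(1).
\]
This neighbourhood contributes $L\,w(k_0)/w[h](k_0)+o(L)$ to the left-hand side. Hence $w\le w[h]$ everywhere.

On the other hand, by Sec.~\ref{sec:uniq}, $D$ is also the kernel for $w[h]$. Thus $\int D^2w[h]\,\dd k=D(r,0)=\int D^2w\,\dd k$. The zeros of $D$ are isolated, so $w=w[h]$. This proves (II).

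\subsection{Einstein frame and transformation}

Combining (I) and (II), we obtain our main result.

\medskip\noindent
\textbf{(III)} \emph{An Einstein frame exists if and only if $\PP_\gamma$ is admissible. In particular it exists whenever the tensor modes satisfy (A1)--(A3), as they do in the XG3 theory under the conditions stated with (\ref{eps}). Its scale factor $\hat a(r)$ is unique and is given by (\ref{main}). The transformations that lead to it are exactly those with background values}
\begin{equation}
\Omega(t)=\frac{\hat a(r(t))}{a(t)},\qquad \bar\Phi(t)=-\frac{\hat a(r(t))}{\bar N(t)}\frac{\dd r}{\dd t},
\label{transf}
\end{equation}
\emph{where $r(t)$ is any decreasing diffeomorphism of the inflationary epoch onto $(0,\infty)$.}
\medskip

Indeed, (\ref{main}) is (\ref{inverse}) rewritten with (\ref{wdef}) and (\ref{std}). Eq.~(\ref{transf}) expresses $\hat a=\Omega a$ and $\bar\Phi\bar N\dd t=-\hat a\,\dd r$. Both functions in it are smooth and positive, so with $\Phi=\bar\Phi(t)$ the transformation is invertible. All Einstein frames thus have the same background geometry. They differ only in the clock $r(t)$ that relates it to the original one.

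The known frames are special cases. Without the $k^4$ term, the choice $\dd r=-c_\gamma\bar N\dd t/a$ turns (\ref{S2}) itself into (\ref{std}). Uniqueness then gives $\Omega^2=8\mathcal G_\gamma c_\gamma/\Mp^2$ and $\bar\Phi=c_\gamma\Omega$, which is the frame of \cite{Creminelli,Tsujikawa}. If $\PP_\gamma\propto k^{n_\gamma}$ with $n_\gamma<2$, rescaling $k$ in (\ref{inverse}) gives $m\propto r^{3-n_\gamma}$, and so $\hat\epsilon_H=-n_\gamma/(2-n_\gamma)$. Power-law clocks then give power laws for $\Omega$ and $\bar\Phi$, and the normalization of the clock plays the role of the free parameter of \cite{FGY}.

As a check of the normalization, let $\PP_\gamma$ be constant. The extremal function is then $f=3j_1(kr)/kr$. Using $\int_0^\infty j_1^2\,\dd x=\pi/6$, the right-hand side of (\ref{main}) becomes $\pi^2\Mp^2\PP_\gamma r^3/6$. Thus $\hat a=1/\hat Hr$ with $\PP_\gamma=2\hat H^2/\pi^2\Mp^2$, as it should be.

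\subsection{Background evolution in the Einstein frame}\label{sec:bg}

The variational formula gives exact versions of the usual slow-roll relations. By (II), they also hold for every admissible background in GR.

First, the right-hand side of (\ref{main}) increases with $\PP_\gamma$. Comparison with constant spectra gives, for every $r$,
\begin{equation}
\inf_k\PP_\gamma\le\frac{2\bar H^2(r)}{\pi^2\Mp^2}\le\sup_k\PP_\gamma,\qquad \bar H^2(r)\equiv\frac{3}{r^3}\int_0^r\frac{\dd x}{\hat a^2(x)} .
\end{equation}
Both bounds are attained in de Sitter space, where $\bar H=\hat H$.

Second, let $\langle\cdot\rangle_r$ be the average over $k$ with the probability measure $R_r^2w_\gamma\,\dd k/m$. Differentiating (\ref{mT}) of the appendix at $\sigma=0$, where $\partial_\sigma\mu_\sigma=n_\gamma-2$, we find the sum rule
\begin{equation}
\frac{\dd\ln m}{\dd\ln r}=3-\langle n_\gamma\rangle_r,\qquad\text{that is,}\qquad
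\frac{\dd\ln\bar H^2}{\dd\ln r}=-\langle n_\gamma\rangle_r .
\label{sumrule}
\end{equation}
The null energy condition in the Einstein frame says that $1/\hat a$ is convex in $r$. If it holds and $\hat a\to\infty$ as $r\to0$, then $1/r\hat a$ is nondecreasing, and so is $\bar H$. In that case $\langle n_\gamma\rangle_r\le0$ for all $r$.

Third, the Einstein frame need not inflate. For example, a constant $n_\gamma$ between $2$ and $3$ gives a contracting universe. It does inflate when the tilt is close to a constant $n_0\le0$. To see this, let $\Delta\le1$ bound $|n_\gamma-n_0|$ and the moduli of the first two runnings at all $k$. The first three $\sigma$-derivatives of $e^{(2-n_0)\sigma}T_\sigma$ at $\sigma=0$ then have norm $O(\Delta)$, with absolute constants. By (\ref{mT}), the first three derivatives of $\ln(m/r^{3-n_0})$ in $\ln r$ are $O(\Delta)$. For $\beta\equiv r\hat a\hat H=\frac12\dd\ln h/\dd\ln r$ this gives $r\beta'=O(\Delta)$ and
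\begin{equation}
\beta=1-\frac{n_0}{2}+O(\Delta),\qquad
\hat\epsilon_H=1-\frac1\beta+\frac{r\beta'}{\beta^2}=-\frac{n_0}{2-n_0}+O(\Delta).
\label{epshat}
\end{equation}
These estimates are uniform in time, even if the amplitude drifts arbitrarily far from a power law. For small $\Delta$ they imply $\hat H>0$ and $\hat\epsilon_H<1$.

\section{Curvature perturbation}\label{sec:zeta}

Result (I) applies to $\zeta$ whenever its action satisfies (A1)--(A3). In the XG3 theory without the terms containing the acceleration, that action has the same structure as the tensor action \cite{FGY}, and the conditions are those stated with (\ref{eps}), for the scalar coefficients. Note that (A1)--(A3) also allow $\mathcal G_\zeta$ to depend on $k$.

We now ask whether both spectra are those of one model of Einstein gravity with a minimally coupled Lagrangian $\mathcal L(\phi,X)$. In such a k-inflation model the tensor action is that of GR, while $\mathcal G_\zeta=\Mp^2\hat\epsilon_H/c_s^2$ and $\mathcal W_\zeta=\Mp^2\hat\epsilon_H$ \cite{GM}. In terms of the sound horizon $y$, defined by $\dd y=c_s\dd r$ \cite{KP}, the scalar action is of the type (\ref{std}) with
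\begin{equation}
h_\zeta(y)=\frac{c_s}{2\Mp^2\hat a^2\hat\epsilon_H}.
\label{hzeta}
\end{equation}
We call the model admissible if $\hat H$, $\hat\epsilon_H$ and $c_s$ are positive, both $r$ and $y$ cover $(0,\infty)$, and $h(r)$ and $h_\zeta(y)$ are admissible.

\medskip\noindent
\textbf{(IV)} \emph{Let $\PP_\gamma$ and $\PP_\zeta$ be admissible, with $\dd\ln\PP_\zeta/\dd\ln k\le1-\delta$. They are the exact spectra of an admissible k-inflation model if and only if the background (\ref{main}) has $\hat H>0$ and $\hat\epsilon_H>0$, and}
\begin{equation}
J(r)\equiv2\Mp^2\int_r^\infty\hat a^2\hat\epsilon_H\,\dd x\quad\text{\emph{is finite and diverges as }}r\to0 .
\label{J}
\end{equation}
\emph{The functions $\hat a(r)$ and $c_s(r)$ are then unique.}
\medskip

By (II), the two spectra fix $\hat a(r)$ and $h_\zeta(y)$, and conversely these functions produce the two spectra. The only remaining requirement is (\ref{hzeta}) with $c_s=\dd y/\dd r$, that is,
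\[
\frac{\dd y}{h_\zeta(y)}=2\Mp^2\hat a^2\hat\epsilon_H\,\dd r .
\]
An equation of this kind was used in \cite{GA} to obtain a scale-invariant $\PP_\zeta$ on a given background. Since $h_\zeta\asymp y^2\PP_\zeta(1/y)$,
\[
I(y)\equiv\int_y^\infty\frac{\dd x}{h_\zeta(x)}\asymp\int_0^{1/y}\frac{\dd k}{\PP_\zeta(k)} .
\]
By the bound on the tilt, $I$ is finite and diverges as $y\to0$. It is therefore a decreasing diffeomorphism of $(0,\infty)$. A solution with $y\to\infty$ as $r\to\infty$ must satisfy $I(y)=J(r)$, and it covers $(0,\infty)$ exactly when (\ref{J}) holds. This fixes $y(r)$ and $c_s$.

Any such background is realized by the Lagrangian of \cite{Cheung},
\begin{equation}
\mathcal L=\Mp^2\hat H^2\left[-3+2\hat\epsilon_H+\hat\epsilon_H(2X-1)+\frac{\hat\epsilon_H}{4}\big(c_s^{-2}-1\big)(2X-1)^2\right],
\end{equation}
with the coefficients evaluated at cosmic time $\hat t=\phi$. At $X=1/2$ it gives the energy density $3\Mp^2\hat H^2$, the pressure $\Mp^2\hat H^2(2\hat\epsilon_H-3)$ and the sound speed $c_s$. This proves (IV).

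The criterion involves the tensor spectrum only. It holds in particular if $n_0<0$ and $\Delta\le c\min(1,|n_0|)$, in the notation of Sec.~\ref{sec:bg}, where $c$ is an absolute constant. Indeed, (\ref{epshat}) then keeps $\hat\epsilon_H$ between two positive constants and gives $\beta=-\dd\ln\hat a/\dd\ln r\ge3/4$, which implies (\ref{J}). In this case the scalar spectrum may have arbitrarily large features. The sound speed so obtained is not guaranteed to be below one.

\section{Conclusion}\label{sec:concl}

We have shown that the Einstein frame for the tensor spectrum, found in \cite{FGY} for power laws, exists on every background satisfying (A1)--(A3). Neither the slow-roll expansion nor the derivative expansion is used. The case $\epsilon_\xi\ne0$, which was left open there, is included, and so are backgrounds with large features. The geometry of the frame is unique among admissible backgrounds and is given by (\ref{main}).

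As a consequence, no measurement of the shape of an admissible tensor spectrum can establish a modified dispersion relation without independent information on the expansion history. When the criterion in (IV) holds, adding the scalar spectrum does not break the degeneracy either, unless the sound speed is restricted.

These results concern linear perturbations in the vacuum state, with equal spectra for the two polarizations. Uniqueness uses the spectrum at all $k$. A smooth positive spectrum given only on a closed finite band has many admissible extensions, and each of them gives a frame that reproduces it on that band. The quadratic action still contains the $k^4$ term in every Einstein frame, and we make no claim about higher correlation functions, which may distinguish the theories.

\appendix

\section{Proof of (F1)--(F3)}\label{app}

Fix $r_0$ and put $v(x)=w(x/r_0)/w(1/r_0)$. By (\ref{adm}), $v\le Cx^{\delta-1}$ for $x\le1$, and $|x\partial_x\ln v|\le d$ for some $d$. The weight $\bar v(x)=v(\max(|x|,1))$ on $\mathbb R$ therefore satisfies
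\begin{equation}
\bar v(x+y)\le(1+|y|)^d\,\bar v(x),\qquad (1+|x|)^{-d}\le\bar v(x)\le(1+|x|)^d .
\label{moderate}
\end{equation}
No constant below depends on $r_0$. This is the source of the uniformity in (F3).

\paragraph{The space $\mathcal H_1(v)$.}
Choose $\chi$ whose Fourier transform is smooth, supported in $(-2,2)$ and equal to $1$ near $[-1,1]$. Every $f\in\mathcal E_1$ satisfies $f=f*\chi$ and $\partial_xf=f*\partial_x\chi$. The Cauchy--Schwarz and Minkowski inequalities, with (\ref{moderate}), give
\begin{equation}
|f(z)|^2\le C(1+|z|)^de^{4|\im z|}\int_{\mathbb R}\frac{f^2\,\dd x}{(1+|x|)^d},\qquad \|\partial_xf\|_{\bar v}\le C\|f\|_{\bar v}.
\label{point}
\end{equation}
We also have $\int_0^1f^2\le C\int_1^\infty f^2(1+x)^{-d}$. If not, there would be a sequence for which the first integral is $1$ and the second tends to $0$. By (\ref{point}) and Montel's theorem, a subsequence would converge locally uniformly to a nonzero entire function vanishing on $(1,\infty)$, which is impossible.

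It follows that $\|f\|_{\bar v}\le C\|f\|_v$. The reverse inequality follows from (\ref{point}) and $\int_0^1v\le C$. So the two norms are equivalent on $\mathcal E_1$, and point evaluations are continuous. A Cauchy sequence converges locally uniformly and as a sequence of tempered distributions. Its limit is therefore in $\mathcal E_1$, and the space is complete.

For density, fix $\theta\in\mathcal S_1$ with $\theta(0)=1$. The functions $f((1-\varepsilon)x)\,\theta(\varepsilon x)$ lie in $\mathcal S_1$. They tend to $f$ as $\varepsilon\to0$, because dilations are strongly continuous on $L^2(\bar v)$ and $\theta(\varepsilon x)\to1$ boundedly. Rescaling $x=kr_0$ gives (F1).

Let $G_0\in\mathcal H_1(v)$ represent evaluation at $0$. Then $\|G_0\|\le C$ by (\ref{point}), and $1=\theta(0)\le\|G_0\|\,\|\theta\|_v\le C\|G_0\|$. Hence $G_0(0)=\|G_0\|^2\asymp1$.

\paragraph{Dependence on $r$.}
Write $r=r_0e^\sigma$, and move the change of $r$ into the weight by defining
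\[
\mu_\sigma(x)=\frac{v(xe^{-\sigma})}{v(x)},\qquad (T_\sigma f,g)=\int_0^\infty f\,g\,\mu_\sigma\,v\,\dd x ,
\]
where $(\cdot,\cdot)$ is the inner product of $\mathcal H_1(v)$. By (\ref{adm}), $\mu_\sigma\ge e^{-d|\sigma|}$, and for $|\sigma|\le1$ each $\sigma$-derivative of $\mu_\sigma$ is bounded uniformly in $x$. Thus $T_\sigma$ is invertible and smooth in operator norm, with $T_0=1$. The curve $G_\sigma=T_\sigma^{-1}G_0$ is smooth in $\mathcal H_1(v)$, with bounded derivatives. Substituting $x=kr$ in (\ref{repro}) shows that
\begin{equation}
R_r(k)=\frac{r\,G_\sigma(kr)}{w(1/r_0)},\qquad m(r)=\frac{r\,(G_0,T_\sigma^{-1}G_0)}{w(1/r_0)} .
\label{mT}
\end{equation}
Hence $w(1/r_0)\,\partial_rR_r=G_\sigma+\partial_\sigma G_\sigma+x\,\partial_xG_\sigma$, and (F2) follows from (\ref{point}).

Evaluating (\ref{mT}) and its derivatives at $\sigma=0$ gives the first two statements of (F3) at the arbitrary point $r_0$. The last statement holds because $G_0$ is even, entire and uniformly bounded on $|z|\le2$, with $G_0(0)\asymp1$.

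\end{document}
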